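\documentclass[11pt,reqno]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\bo}{\bar\omega}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{Electric field concentration for core-shell inclusions\\
of general shape and arbitrary conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
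\maketitle

\begin{abstract}
We study the conductivity problem in $\RR^d$, $d\ge2$, for a core-shell inclusion whose two smooth boundaries lie at a small distance $\ep$. We determine the optimal size of the electric field simultaneously in $\ep$ and in the conductivities $k_i,k_e$ of the core and shell. It is the rate for perfect conductors with $\sqrt\ep$ replaced by $\sqrt\ep+k_e+k_e/k_i$. In the plane, the image line charge formula of Kim and Lim for disks extends to general shapes, with a remainder of bounded gradient. In higher dimensions we identify the leading term. We also obtain optimal bounds for two separated inclusions over the whole range of conductivities.
\end{abstract}

\noindent{\footnotesize{\bf Mathematics subject classification:} 35J25, 35B40, 78A30}

\tableofcontents

\section{Introduction}

Let $D_i$ and $D_e$ be bounded domains in $\RR^d$, $d\ge2$, with $\overline{D_i}\subset D_e$. They form an inclusion whose core $D_i$ and shell $D_e\setminus\overline{D_i}$ have constant conductivities $k_i,k_e\in(0,\infty)$. For an entire harmonic function $H$, the potential $u$ solves
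\begin{equation}\label{main}
\begin{cases}
\nabla\cdot\sigma\nabla u=0&\text{in }\RR^d,\\
u(x)-H(x)=O(|x|^{1-d})&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $\sigma=k_i\chi(D_i)+k_e\chi(D_e\setminus D_i)+\chi(\RR^d\setminus D_e)$. We describe $\nabla u$ when $\ep=\operatorname{dist}(\p D_i,\p D_e)$ is small, uniformly in $\ep$, $k_i$ and $k_e$. The two boundaries are assumed only to be smooth and to approach each other at one point, with nondegenerate relative curvature.

For fixed conductivities the field stays bounded as $\ep\to0$, by the theorems of Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN}. Li and Vogelius asked how the bound depends on the conductivities. At the extreme values, the answer for general shapes is known. Between perfect conductors the rate is $\ep^{-1/2}$ for $d=2$ \cite{Yun}, $|\ep\ln\ep|^{-1}$ for $d=3$ and $\ep^{-1}$ for $d\ge4$ \cite{BLY}. Asymptotic formulas are given in \cite{ACKLY,KLY,LLY}, and a conductor near the boundary is treated in \cite{LX}. Between insulators in dimension $d\ge3$, Dong, Li and Yang found the optimal exponent \cite{DLY,DLY2}, and Li and Zhao proved the endpoint estimate for general shapes \cite{LZ}. See \cite{Kang,DYs} for surveys.

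To our knowledge, estimates that are sharp in both the distance and the conductivities have been proved only for disks in the plane. Ammari et al.\ obtained such bounds in \cite{AKL,AKLLL}. Dong and Li \cite{DL}, Ji and Kang \cite{JK}, and Dong and Yang \cite{DY} extended them to source terms, higher derivatives and contrasts of opposite signs. Lim and Yu expressed the singular term for two disks by the Lerch transcendent \cite{LYu}. Recent work with finite parameters concerns imperfect interfaces \cite{DYZ} and elasticity \cite{LZh}. The latter paper gives a two-parameter bound for stiff disks, and in three dimensions it compares the field with the extreme cases when the contrast exceeds a power of $1/\ep$.

The closest work to ours is that of Kim and Lim \cite{KL}, who treated \eqref{main} for two disks. They showed that the field can blow up only in the shell, and only if $k_e\ll1$ and $k_e\ll k_i$. They wrote the singular term as layer potentials of image line charges, and they proposed the extension to arbitrary shapes.

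We carry out this extension, in every dimension. The field $\nabla(u-H)$ is uniformly bounded unless $\eta=\sqrt\ep+k_e+k_e/k_i$ is small. For small $\eta$ its optimal size is
\begin{equation}\label{Theta}
\Theta_d(\eta)=
\begin{cases}
\eta^{-1},&d=2,\\
\eta^{-2}|\ln\eta|^{-1},&d=3,\\
\eta^{-2},&d\ge4,
\end{cases}
\end{equation}
and this size is attained for every shape (Theorem \ref{thm:opt}). For $d=2$ we prove that, in the shell,
\begin{equation}\label{line}
\begin{aligned}
u(x)={}&\frac{a}{2\pi}\int_\alpha^{R_0}\ln\frac{|x+pe_2|}{|x-pe_2|}\,dm(p)\\
&+\frac{b\,r_*^2}{2}\int_\alpha^{R_0}\Big(\frac{x_1}{|x-pe_2|^2}-\frac{x_1}{|x+pe_2|^2}\Big)m(p)\,dp+\mathcal R(x),
\qquad m(p)=\Big(\frac{p-\alpha}{p+\alpha}\Big)^\beta,
\end{aligned}
\end{equation}
with $\nabla\mathcal R$ uniformly bounded (Theorem \ref{thm:2d}). The numbers $r_*,\alpha,\beta$ depend on the shapes only through their relative curvature, and $a,b$ converge to quantities determined by the touching configuration. For $d\ge3$ we find the leading term of $\nabla u$ (Theorem \ref{thm:3d}). It is an explicit line charge potential when the contact is umbilic, as for balls. In these dimensions the field can also blow up outside the shell. Finally, Theorem \ref{thm:sep} answers the question of Li and Vogelius for two separated smooth inclusions with nondegenerate contact.

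Bipolar coordinates are not available here. Instead, we prove derivative estimates independent of the conductivities by Bernstein's method, which Weinkove \cite{W} applied to insulators in a different form. We then fold the two sides of the gap onto one half-space, where the potential difference solves an approximate Robin problem. Half-space reductions of this kind appear formally, for spheres, in Batchelor and O'Brien \cite{BO} and Schnitzer \cite{S}, and images for dielectric spheres were studied by Poladian \cite{P}. The density $m$ is that of \cite{KL}. The degenerate equation and the exponent in section \ref{sec:L} come from \cite{DLY,DLY2}.

Section \ref{sec:fold} sets up the folded coordinates and the local estimates. The asymptotic formulas are derived in section \ref{sec:H}, and section \ref{sec:L} treats a highly conducting shell. The optimal bounds are collected in section \ref{sec:opt}.

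\section{The folded coordinate system}\label{sec:fold}

\subsection{Geometry and notation}

Fix bounded domains $D_i^*\subset D_e$ with connected $C^\infty$ boundaries that meet only at the origin, where $e_d$ is the inward normal. Let $D_i=D_i^*+\ep e_d$ with $0<\ep\le\ep_0$, and put
\[
\Om_0=D_e\setminus\overline{D_i},\qquad \Om_1=D_i,\qquad \Om_2=\RR^d\setminus\overline{D_e}.
\]
After a dilation, $\Om_1$ and $\Om_2$ are given in the unit ball $B_1$ by $x_d>f_1(x')$ and $x_d<f_2(x')$, where $f_1(0)=\ep$, $f_2(0)=0$ and $\nabla f_j(0)=0$. We assume that
\[
\delta:=f_1-f_2=\delta_0+O(|x'|^3),\qquad \delta_0(x')=\ep+Q(x'),
\]
with a positive definite quadratic form $Q$. After division by $k_e$, the conductivities of $\Om_0,\Om_1,\Om_2$ are $1$, $k_1=k_i/k_e$ and $k_2=1/k_e$. Set
\[
\mu=\frac1{k_1}+\frac1{k_2},\qquad \kappa=k_1+k_2,\qquad
\lambda=\min\{1,\mu,\kappa\},\qquad \eta=\sqrt\ep+\lambda .
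\]
Since $\mu\kappa\ge4$, at most one of $\mu$ and $\kappa$ is small. If $\mu\le1$, then $\eta$ is the number used in the introduction.

Constants $C,c>0$ and the symbols $O(\cdot)$, $\approx$ never depend on $\ep$ or on the conductivities. We fix a small geometric constant $R_0$ and a large one $C_0$. At a point $x$ we write
\[
\rho=|x|+\sqrt\ep,\qquad \ell=|x|+\eta,\qquad \bo=\omega(C_0\rho),
\qquad\text{where }\ \omega(r)=\osc_{B_{\min\{r,1\}}}u .
\]
Thus $\delta\approx\delta_0\approx\rho^2$ in the gap $\Om_0\cap B_{R_0}$. Constants that multiply $\omega$ or $\bo$ are independent of the solution; the others may depend on $H$.

\begin{lemma}\label{lem:bdd}
We have $|u-H|\le C$ in $\RR^d$. In particular, $\omega\le C$.
\end{lemma}

\begin{proof}
Let $B$ be a ball containing the inclusion. Take a smooth $\zeta$ equal to $0$ in $B$ and to $1$ outside $2B$. Then $v=u-\zeta H$ satisfies $\nabla\cdot\sigma\nabla v=-\Delta(\zeta H)$, and the right side has mean zero and is supported in the annulus between the two balls. Testing with $v$ and using the Poincar\'e inequality there gives $\int\sigma|\nabla v|^2\le C$. Hence the decaying harmonic function $u-H$ is bounded outside $3B$. The maximum principle bounds $u$ in $3B$.
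\end{proof}

\subsection{Derivative estimates independent of the conductivities}

Below, $\nabla'$ is the gradient in the first $d-1$ variables.

\begin{lemma}\label{lem:bern}
Let $\cL=a^{jl}\p_j\p_l+b^j\p_j$ be uniformly elliptic with smooth coefficients in $(-1,1)^d$. Let $\Sigma$ consist of one or two hyperplanes $\{z_d=\mathrm{const}\}$ lying in $\{|z_d|\le1/4\}$. Let $\sigma(z_d)\ge0$ be constant in each layer and positive on at least one side of each hyperplane. Suppose that $v$ is piecewise smooth, that $\cL v=F$ off $\Sigma$, and that $v$ and $\sigma\p_dv$ are continuous. Then
\[
|\nabla'^nv|\le C\Big(\osc v+\max_{l\le n}\sup|\nabla'^lF|\Big)\quad\text{in }(-\tfrac12,\tfrac12)^d,\qquad n\ge1,
\]
where $C$ depends only on $n$, the ellipticity, and bounds for the coefficients and their derivatives.
\end{lemma}

\begin{proof}
We may assume that $a^{dd}=1$, that $v(0)=0$, and that the bracket equals $1$. Put $G_l=|\nabla\nabla'^lv|^2$. Differentiating the equation gives $|\cL\nabla'^lv|\le C(1+\sum_{j\le l}G_j^{1/2})$. Take a cutoff $\zeta$ that equals $1$ on the smaller cube and is independent of $z_d$ for $|z_d|\le1/2$. Since $|\nabla'^lv|^2\le G_{l-1}$ for $l\ge1$, Young's inequality yields
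\[
\cL\big(\zeta^{2l}|\nabla'^lv|^2\big)\ge c\,\zeta^{2l}G_l-C\sum_{j<l}\zeta^{2j}G_j-C,\qquad 0\le l\le n.
\]
For large $M$, the function $\Psi=\sum_{l=0}^nM^{-l}\zeta^{2l}|\nabla'^lv|^2+Me^{M(z_1+1)}$ therefore satisfies $\cL\Psi>0$ off $\Sigma$. Both $\Psi$ and $\sigma\p_d\Psi$ are continuous, so Hopf's lemma excludes an interior maximum on $\Sigma$. The maximum is thus attained on the boundary of the cube, where $\zeta=0$ and $\Psi\le C$.
\end{proof}

Define the potential difference and the currents, with $\nabla u$ taken from $\Om_0$, by
\[
w(x')=u(x',f_1(x'))-u(x',f_2(x')),\qquad J_j(x')=\nabla u(x',f_j(x'))\cdot(-\nabla f_j(x'),1).
\]

\begin{prop}\label{prop:loc}
The following estimates hold for all $k_1,k_2$ and $n\ge1$.
\begin{itemize}
\item[\rm(a)] $|\nabla^nu|\le C_n\bo\rho^{-n}$ in $(\Om_1\cup\Om_2)\cap B_{R_0}$. If $k_1\le1$, this also holds in $\Om_0\cap B_{R_0}$.
\item[\rm(b)] In $\Om_0\cap B_{R_0}$ we have $|\nabla'u|\le C\bo/\rho$, and $\p_du$, $J_1$, $J_2$ all equal $w/\delta+O(\bo)$.
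\item[\rm(c)] For each $r>0$, $|\nabla^n(u-H)|\le C_{n,r}$ in every $\Om_j\setminus B_r$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $x^0$ in the closed gap. Let $\rho=\rho(x^0)$, $\tilde x=(x-x^0)/\rho$ and $h=\delta(x^{0\prime})/\rho\approx\rho$. The function
\[
z_d=h\,\frac{x_d-f_2(x')}{\delta(x')}
\]
has uniformly bounded $\tilde x$-derivatives of every order for $|\tilde x|\le c$, and $\p z_d/\p\tilde x_d\approx1$. Let $z'$ be constant along the gradient lines of $z_d$, with $z'=\tilde x'$ on $\{z_d=0\}$. This gives a uniformly smooth chart of fixed size in which $\nabla z_j\cdot\nabla z_d=0$ for $j<d$. The interfaces are $\{z_d=0\}$ and $\{z_d=h\}$, and $\sigma\p_{z_d}u$ is continuous across them. By Lemma \ref{lem:bern}, all $z'$-derivatives of $u$ are $O(\bo)$. Estimates for the Dirichlet problem in $\Om_1$ and $\Om_2$, together with interior estimates, give the first part of (a). The same argument with one interface, and Lemma \ref{lem:bdd}, give (c).

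For $0<z_d<h$ the equation has the form $\p_{z_d}^2u+b\,\p_{z_d}u=\text{(terms with $z'$-derivatives only)}$, with $b$ smooth. By the mean value theorem, the $z_d$-derivative of any given $z'$-derivative of $u$ is $O(\bo/h)$ somewhere on each line $z'=\mathrm{const}$. Gronwall's inequality and induction on $n$ give
\[
|\p_{z_d}\nabla_{z'}^nu|+|\p_{z_d}^2\nabla_{z'}^nu|\le C_n\bo/h .
\]
If $k_1\le1$, we can start instead from $z_d=h$, where the transmission condition gives the bound $C\bo$. The equation then bounds all derivatives by $C\bo$, which completes (a).

In the gap, the first two $\tilde x'$-derivatives of $z_d$ are $O(h)$. The chain rule therefore gives $|\nabla'u|\le C\bo/\rho$ and $|\nabla'^2u|\le C\bo/\rho^2$ in the original variables. Hence $|\p_d^2u|\le C\bo/\rho^2$, and (b) follows because $\delta\approx\rho^2$ and $|\nabla f_j|\le C\rho$.
\end{proof}

The transmission conditions give $|J_j|\le Ck_j\bo/\rho$, and $\min_jk_j\le2/\mu$. Together with (b) and $|w|\le\bo$, this yields
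\begin{equation}\label{wbound}
\frac{|w|}{\delta}\le C\frac{\bo}{\rho}\Big(1+\frac1{\mu+\rho}\Big).
\end{equation}

\subsection{Folding the two sides of the gap}

Let $y=(y',t)$ and $B_r^+=B_r\cap\{t>0\}$. We use $\rho,\ell,\bo$ also with $y$ in place of $x$. Taking the upper signs for $j=1$ and the lower signs for $j=2$, put
\[
\Phi_j(y)=\Big(y'\mp t\nabla f_j(y'),\ f_j(y')\pm t-\tfrac12t^2\Delta f_j(y')\Big),\qquad U_j=u\circ\Phi_j .
\]
The map $\Phi_j$ sends $B_{R_0}^+$ into $\Om_j$, and $D\Phi_jD\Phi_j^T=I+O(|y|)$. For $d=2$, in complex notation, $(\p_{y_1}\pm\mathrm i\p_t)\Phi_j=-\frac{\mathrm i}2t^2f_j'''$. In that case $\Delta\Phi_j=O(t)$, and $D\Phi_jD\Phi_j^T$ is scalar up to $O(t^2)$. By Proposition \ref{prop:loc}(a),
\begin{equation}\label{lap}
|\Delta U_j|\le C\bo/\rho,\qquad\text{and}\qquad |\Delta U_j|\le Ct\,\bo/\rho\quad\text{if }d=2 .
\end{equation}
On $t=0$ we have $\p_tU_1=J_1/k_1$ and $\p_tU_2=-J_2/k_2$. The functions
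\[
W=U_1-U_2,\qquad Z=(k_1U_1+k_2U_2)/\kappa
\]
therefore satisfy, on $t=0$,
\begin{equation}\label{bc}
W=w,\qquad \p_tW=\mu\big(W/\delta+O(\bo)\big),\qquad \p_tZ=O(\bo/\kappa).
\end{equation}
Since $|U_j-Z|\le|W|$, Proposition \ref{prop:loc}(b) also gives
\begin{equation}\label{unfold}
\omega(r/2)\le C\Big(\osc_{B_r^+}Z+\sup_{B_r^+}|W|+r^2\omega(2C_0r)\Big),\qquad \sqrt\ep\le r\le R_0 .
\end{equation}

\subsection{Estimates below the transition scale}

At scales smaller than $\lambda$, the function $W$ almost satisfies a Dirichlet condition and $Z$ a Neumann condition. We use a standard Campanato-type lemma.

\begin{lemma}\label{lem:dini}
Let $0<r_0\le R$ and $|\Delta v|\le A$ in $B_R^+$. Suppose that on $t=0$ either $|\p_tv|\le A(|y|+r_0)$ or $|v|\le A(|y|+r_0)^2$. Then
\[
\osc_{B_r^+}v\le Cr\Big(R^{-1}\osc_{B_R^+}v+AR\Big),\qquad r_0\le r\le R .
\]
\end{lemma}

\begin{proof}
Let $r_0\le r\le R$, and let $L$ be affine and satisfy the corresponding homogeneous boundary condition. Let $P$ be the harmonic function in $B_r^+$ that satisfies this condition and equals $v-L$ on $|y|=r$. The barrier $3r^2-rt-t^2$ gives $|v-L-P|\le CAr^2$. Reflect $P$ and add its first order Taylor polynomial to $L$, obtaining $L'$. For $e=r^{-1}\sup_{B_r^+}|v-L|$ and $e'=(\theta r)^{-1}\sup_{B_{\theta r}^+}|v-L'|$ we get
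\[
e'\le C\theta e+CAr/\theta,\qquad |\nabla L'-\nabla L|\le Ce .
\]
Fix $\theta$ with $C\theta\le1/2$, and iterate from $r=R$ and $L=v(0)$ or $L=0$. The sum of the numbers $e$, and hence every slope, is at most $C(R^{-1}\osc v+AR)$.
\end{proof}

\begin{prop}\label{prop:inner}
For $\sqrt\ep\le r\le\eta$ we have $\omega(r)\le C(r/\eta)\,\omega(\eta)$. Consequently $\bo/\rho\le C\cE$, where $\cE=\omega(C_0\ell)/\ell$, and in $B_{R_0}$
\begin{equation}\label{grad}
|\nabla u|\le C\cE\ \text{ in }\Om_1\cup\Om_2,\qquad
|\nabla u|\le C\cE\Big(1+\frac1{\mu+\rho}\Big)\ \text{ in }\Om_0 .
\end{equation}
In particular, $\nabla(u-H)$ is uniformly bounded as long as $\eta$ is bounded below.
\end{prop}

\begin{proof}
Let $K=\sup_{\sqrt\ep\le r\le\eta}\omega(r)/r$ and $R=c_1\eta$, with $c_1$ small. If $R\le2\sqrt\ep$, the first claim is trivial. Otherwise $\lambda\ge\eta/2$. By \eqref{wbound}--\eqref{bc}, both $Z$ and $W$ satisfy the hypotheses of Lemma \ref{lem:dini} with $r_0=\sqrt\ep$ and $A=CK/\lambda$. Then \eqref{unfold} gives
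\[
K\le C\omega(\eta)/R+CKR/\lambda\le C\omega(\eta)/R+Cc_1K,
\]
and we choose $c_1$ so that the last term is absorbed. The other claims follow from Proposition \ref{prop:loc} and \eqref{wbound}.
\end{proof}

\section{Asymptotics of the singular term}\label{sec:H}

In this section $\mu\le1$, and $\eta=\sqrt\ep+\mu$ is smaller than a geometric constant.

\subsection{A Robin problem in the half-space}

On $t=0$ define $\cB=-\p_t+\mu/\delta_0(y')$. The pair $(\Delta,\cB)$ obeys the comparison principle in bounded subdomains of the half-space. Now $\mu+\rho=\ell$, so $|w|/\delta\le C\cE/\ell$. Moreover, $|\delta/\delta_0-1|\le C|x'|$. The estimates of section \ref{sec:fold} thus become
\begin{gather}
|\Delta W|\le C\cE\quad(\le Ct\,\cE\text{ if }d=2),\qquad |\cB W|\le C\mu\cE,\label{Weq}\\
\nabla u=\frac{w}{\delta_0}e_d+O(\cE)\ \text{ in the gap},\qquad J_j=\frac{w}{\delta_0}+O(\cE).\label{field}
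\end{gather}
Let $\Gamma_r$ be the part of the graph of $f_1$ over $|x'|<r$, and let $\nu$ point out of $\Om_1$. The total flux through $\p\Om_1$ vanishes. With Proposition \ref{prop:loc}(c), this gives
\begin{equation}\label{flux}
\int_{|x'|<r}J_1\,dx'=\int_{\p\Om_1\setminus\Gamma_r}\p_\nu u|_{\Om_0}\,dS=O_r(1).
\end{equation}
The next lemma allows us to divide error terms by $\delta_0$, even where $\delta_0\ll\eta^2$.

\begin{lemma}\label{lem:div}
If $|E|\le A$, $|\Delta E|\le A/\eta^2$ and $|\cB E|\le A/\eta$ in $B_\eta^+$, then $|E(y',0)|\le CA\delta_0(y')/\eta^2$ for $|y'|\le\eta$.
\end{lemma}

\begin{proof}
Let $r=c\eta$. If $\mu<\eta/2$ or $|y'|\ge r$, then $\delta_0\approx\eta^2$ and there is nothing to prove. Otherwise consider $\Psi=\delta_0+Mt(2r-t)$, with $2M=\Delta Q+1$, on the cylinder $\{|y'|<r,\ 0<t<r\}$. We have $\Delta\Psi=-1$, and $\cB\Psi=\mu-2Mr\ge\eta/4$ if $c$ is small. On the top and the side, $\Psi\ge c'\eta^2$. Hence $|E|\le CA\Psi/\eta^2$.
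\end{proof}

\subsection{Line charge solutions}

Suppose in this subsection that $Q=|x'|^2/r_*^2$, which is always the case if $d=2$. Put
\[
\alpha=r_*\sqrt\ep,\qquad \beta=\frac{\mu r_*}{2\sqrt\ep},\qquad
m(p)=\Big(\frac{p-\alpha}{p+\alpha}\Big)^\beta,\qquad
\xi=\frac{|y+pe_d|^2}{p^2-\alpha^2}\qquad(p>\alpha).
\]
Then $dm$ is a probability measure on $(\alpha,\infty)$, and $(p^2-\alpha^2)\,dm=\mu r_*^2\,m\,dp$.

\begin{lemma}\label{lem:line}
The following functions are harmonic for $t>0$ and are annihilated by $\cB$:
\begin{align}
W_0&=\int_\alpha^\infty(1-\xi^{1-d/2})\,dm
=1-\int_\alpha^\infty\frac{(p^2-\alpha^2)^{(d-2)/2}}{|y+pe_d|^{d-2}}\,dm(p)\qquad(d\ge3),\label{W0}\\
X_0&=\frac{\mu}{2\pi}\int_\alpha^\infty\ln\xi\,dm,\qquad
X_1=y_1\int_\alpha^\infty(1-\xi^{-1})\,dm
=y_1-\mu r_*^2\int_\alpha^\infty\frac{y_1\,m(p)\,dp}{|y+pe_2|^2}\qquad(d=2).\notag
\end{align}
Moreover, $W_0\to1$ at infinity, and
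\begin{gather}
|\nabla X_0|\le C\mu/\ell,\qquad 0<X_0\le C\eta+C\mu\ln(\ell/\eta),\qquad
X_0(re_2)\ge c\mu\ln(r/\eta)\ \ (r\ge2\eta),\label{X0}\\
|X_1|\le|y_1|,\qquad |X_1-y_1|\le C\mu,\qquad
\int_{-r}^r\frac{X_0(y_1,0)}{\delta_0}\,dy_1\to1\ \text{ as }\eta/r\to0 .\label{X1}
\end{gather}
\end{lemma}

\begin{proof}
The integrands are harmonic in $y$. On $t=0$ one computes $(\alpha^2+|y'|^2)\p_t\xi=-(p^2-\alpha^2)\p_p\xi$. Each of the three functions $G(\xi)$ being integrated vanishes at $\xi=1$, that is, at $p=\infty$. Also $mG(\xi)\to0$ as $p\to\alpha$. Integration by parts gives
\[
r_*^2\delta_0\,\p_t\!\int G(\xi)\,dm=-\mu r_*^2\int m\,\p_p[G(\xi)]\,dp=\mu r_*^2\int G(\xi)\,dm,
\]
which is the boundary condition. Since $\xi\ge1$, we have $X_0>0$ and $|X_1|\le|y_1|$, and $W_0\to1$ by dominated convergence.

From $e^{-\mu r_*^2/(p-\alpha)}\le m(p)\le e^{-\mu r_*^2/p}$ and $p>\alpha$ we obtain
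\begin{equation}\label{m}
1-\frac{C\eta}{p}\le m(p)\le C\Big(\frac p\eta\Big)^3,\qquad
\int\frac{dm(p)}{(r+p)^n}=n\int\frac{m(p)\,dp}{(r+p)^{n+1}}\le\frac C{(r+\eta)^n}\quad(n=1,2).
\end{equation}
This gives the bound on $\nabla X_0$. The upper bound on $X_0$ follows, because $X_0(0)=\ep\,\p_tX_0(0)/\mu\le C\eta$. The lower bound follows from $X_0(re_2)\ge\frac\mu\pi\int\ln(1+r/p)\,dm$. Finally, $m\le1$ gives $|X_1-y_1|\le C\mu$, and on $t=0$
\begin{equation}\label{poisson}
\frac{X_0}{\delta_0}=\frac{\p_tX_0}{\mu}=\frac1\pi\int\frac{p}{y_1^2+p^2}\,dm(p),
\end{equation}
which with \eqref{m} proves the last claim.
\end{proof}

\subsection{Asymptotic formula in three and higher dimensions}

\begin{theorem}\label{thm:3d}
Let $d\ge3$, and let $Q$ be any positive definite form. There is a unique harmonic function $W_0$ in the half-space with $\cB W_0=0$ and $W_0\to1$ at infinity. It is given by \eqref{W0} if $Q=|x'|^2/r_*^2$. There is a bounded constant $V$ such that, for every $s\in(0,1)$,
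\begin{equation}\label{asym3}
\nabla u(x)=V\,\frac{W_0(x',0)}{\ep+Q(x')}\,e_d+O\big((|x|+\eta)^{s-2}\big)\qquad\text{in }\Om_0\cap B_{R_0}.
\end{equation}
Moreover,
\begin{equation}\label{W0est}
0\le W_0\le1,\qquad 1-W_0\le C(\eta/\ell)^s,\qquad W_0(y',0)\le C\delta_0/\ell^2,
\end{equation}
and $|V|\le C/|\ln\eta|$ if $d=3$.
\end{theorem}

\begin{proof}
Put $z=y+\eta e_d$ and $\Psi_s=(|z|+\theta z_d)^{-s}\approx\ell^{-s}$. Since $|z|^{-s}$ is strictly superharmonic, $\Psi_s$ is superharmonic for small $\theta=\theta(s)>0$. Also $-\p_t\Psi_s\ge c\ell^{-s-1}$. Using this inequality for $|y'|\ge\eta$, and the zeroth order term of $\cB$ for $|y'|\le\eta$, we find
\begin{equation}\label{barrier}
\cB\Psi_s\ge c\,\frac{\mu\,\ell^{1-s}}{\eta\,\delta_0}.
\end{equation}
Solve the homogeneous Robin problem in $B_r^+$ with the value $1$ on $|y|=r$. By \eqref{barrier}, the solution lies between $\max\{0,1-C\eta^s\Psi_s\}$ and $1$. Letting $r\to\infty$ gives $W_0$, which is unique by comparison. The last bound in \eqref{W0est} follows from Lemma \ref{lem:div}.

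By Lemma \ref{lem:bdd}, $\cE\le C/\ell$. Let $P$ solve $\Delta P=\Delta W$ in $B_{R_0}^+$, with $\p_tP=0$ on $t=0$ and $P=W$ on $|y|=R_0$. Put $V=P(0)$. As $|\Delta P|\le C/|y|$, the barrier $R_0-|y|$ gives $|P|\le C$. Even reflection and the $W^{2,p}$ estimates with $p<d$ then give $|P-V|\le C|y|^s$. The function $E=W-VW_0-(P-V)$ is harmonic and satisfies
\[
|\cB E|\le C\mu/\ell+C\mu|y'|^s/\delta_0\le C\mu\ell^s/\delta_0,\qquad |E|\le C\eta^s\ \text{ on }|y|=R_0 .
\]
By \eqref{barrier}, $|E|\le C(\eta^s+\eta\Psi_{1-s})\le C\eta^s$. Therefore
\begin{equation}\label{approx3}
|W-VW_0|\le C\ell^s\qquad\text{in }B_{R_0}^+ .
\end{equation}
Lemma \ref{lem:div} improves this to $|W-VW_0|\le C\delta_0\ell^{s-2}$ on $t=0$. Now \eqref{field} gives \eqref{asym3}, as well as $J_j=VW_0/\delta_0+O(\ell^{s-2})$. If $d=3$, then \eqref{W0est} implies, for fixed $r$,
\begin{equation}\label{log}
\int_{|y'|<r}\frac{W_0}{\delta_0}\,dy'=\frac{2\pi}{\sqrt{\det Q}}\,|\ln\eta|+O_r(1).
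\end{equation}
Since $\int_{|y'|<r}\ell^{s-2}\,dy'\le Cr^s$, the bound on $V$ follows from \eqref{flux}.
\end{proof}

\subsection{Image line charge formula in two dimensions}

\begin{theorem}\label{thm:2d}
Let $d=2$ and $Q=x_1^2/r_*^2$. Then $|\nabla(u-H)|\le C$ outside the shell. There are bounded constants $a,b$ such that
\begin{equation}\label{asym2}
\nabla u(x)=\frac{aX_0(x_1,0)+bX_1(x_1,0)}{\ep+Q(x_1)}\,e_2+O(1)\qquad\text{in }\Om_0\cap B_{R_0},
\end{equation}
and $|\nabla u|\le C/(|x|+\eta)$ in $\Om_0$. The line charge formula \eqref{line} holds in $\Om_0$, with $|\nabla\mathcal R|\le C$.
\end{theorem}

\begin{proof}
Let $K=\sup_{r\ge\sqrt\ep}\omega(r)/r<\infty$, so that $\cE\le CK$. We shall bound $K$ in the course of the proof. Let $R\le R_0$ be a small number, to be fixed in Step 3, and assume that $\eta/R$ is small. Until $R$ is fixed, only constants written $C_R$ depend on it.

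\emph{Step 1: approximation at one scale.} Let $E$ be a function on $B_r^+$, where $r\ge M\eta$ and $M\ge2$, and let $S=\sup|E|$. Let $P$ be the harmonic function in $B_r$ that is even in $t$ and equals $E$ on the upper half circle. With $q=y_1^2-t^2$,
\[
P=p_0+p_1y_1+p_2q+O(S|y|^3/r^3),\qquad |p_n|\le CS/r^n .
\]
Put $\tilde X_0=X_0/X_0(re_2)$ and
\[
E'=E-p_0\tilde X_0-p_1X_1-(P-p_0-p_1y_1).
\]
Then $\Delta E'=\Delta E$ and $|\cB E'|\le|\cB E|+CS\mu/r^2$. On $|y|=r$ we have $E'=p_0(1-\tilde X_0)+p_1(y_1-X_1)$, which is $O(S/\ln M)$ by \eqref{X0} and \eqref{X1}. The barriers $1$, $r-t$ and $r^2-t^2$ therefore give, for $0<\theta\le1/2$,
\begin{equation}\label{step}
\sup_{B_{\theta r}^+}|E-p_0\tilde X_0-p_1X_1-p_2q|
\le CS\Big(\theta^3+\frac1{\ln M}\Big)+Cr\sup|\cB E|+Cr^2\sup|\Delta E| .
\end{equation}

\emph{Step 2: iteration.} Let $r_n=\theta^nR$, and let $N$ be the first index with $r_N<M\eta$. Starting from $W$ and applying Step 1 at $r_0,\dots,r_{N-1}$, we obtain functions
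\[
E_n=W-a_nX_0-b_nX_1-c_nq,\qquad a_0=b_0=c_0=0 .
\]
The numbers $S_n=r_n^{-2}\sup_{B_{r_n}^+}|E_n|$ satisfy
\[
|a_{n+1}-a_n|X_0(r_ne_2)\le Cr_n^2S_n,\qquad |b_{n+1}-b_n|\le Cr_nS_n,\qquad |c_{n+1}-c_n|\le CS_n .
\]
By \eqref{Weq} and $|\cB q|\le C\mu$, we have $|\Delta E_n|\le CKr_n$ and $|\cB E_n|\le C\mu(K+|c_n|)$. Choose $\theta$ small and then $M$ large. Then \eqref{step} becomes
\[
S_{n+1}\le\tfrac12S_n+C_\theta\Big(\frac{\eta}{r_n}(K+|c_n|)+Kr_n\Big).
\]
Here $S_0\le CR^{-2}$ and $\sum_{n<N}\eta/r_n\le2/M$. Summing, and enlarging $M$ if necessary, we get
\[
\sum_{n\le N}S_n+\max_{n\le N}|c_n|\le CK',\qquad K':=R^{-2}+K .
\]
Put $a=a_N$ and $b=b_N$, so that $|b|\le CRK'$. If $r_{n+1}\le|y|\le r_n$ and $n\le l<N$, then $X_0(y)\le C(r_n/r_l)X_0(r_le_2)$ by \eqref{X0}. Hence $|a-a_n|X_0(y)+|b-b_n||X_1(y)|\le CK'r_n^2$. As $r_N\approx\eta$, it follows that
\begin{equation}\label{approx2}
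|W-aX_0-bX_1|\le CK'\ell^2\qquad\text{in }B_R^+ .
\end{equation}
By Lemma \ref{lem:div}, $\ell^2$ can be replaced by $\delta_0$ on $t=0$. Thus \eqref{asym2} holds for $|x_1|<R$ with error $O(K')$, and $J_1=(aX_0+bX_1)/\delta_0+O(K')$ there.

\emph{Step 3: the bound on $K$.} Integrate $J_1$ over $(-R,R)$. Since $X_1$ is odd, \eqref{flux} and \eqref{X1} give $|a|\le C_R+CKR$. Then \eqref{approx2} and $X_0\le C\ell$ give $|W|\le(C_R+CKR)\ell$ in $B_R^+$. By \eqref{lap} and \eqref{bc}, Lemma \ref{lem:dini} applies to $Z$ with $A=CK$, so $\osc_{B_r^+}Z\le(C_R+CKR)r$ for $\sqrt\ep\le r\le R$. We use \eqref{unfold} for $\eta\le r\le R/2$, Proposition \ref{prop:inner} for smaller $r$, and Lemma \ref{lem:bdd} for larger $r$. The result is $K\le C_R+CKR$. Fixing $R$ small gives $K\le C$. This proves \eqref{asym2}, whose terms are all bounded for $|x_1|\ge R$. The gradient bounds follow from \eqref{grad}.

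\emph{Step 4: line charges.} Put $X=aX_0+bX_1$. The integrals defining $X$ make sense off the ray $\{y_1=0,\ t\le-\alpha\}$. The function
\[
\mathcal U(x)=\frac{X(x_1,x_2)-X(x_1,-x_2)}{2\mu}
\]
is the sum of the two integral terms in \eqref{line}, taken over $(\alpha,\infty)$. It satisfies $\nabla\mathcal U(x_1,0)=(X/\delta_0)e_2$. Near the origin, on the set $|x_2|\le C\delta_0(x_1)$, we have $|x\pm pe_2|\ge c(|x_1|+p)$ for $p>\alpha$. So $|\nabla^2\mathcal U|\le C/\ell^2$ there, by \eqref{m}. Hence $\nabla\mathcal U(x)=\nabla\mathcal U(x_1,0)+O(1)=\nabla u(x)+O(1)$ in the gap. The charges with $p>R_0$ produce a bounded field near the origin. Those with $p<R_0$ produce a bounded field in the rest of the shell.
\end{proof}

\subsection{Limits of the coefficients}

Let $u_0$ be the potential outside the insulator $D_e$: it is harmonic in $\Om_2$, with $\p_\nu u_0=0$ on $\p D_e$ and $u_0-H=O(|x|^{1-d})$. Let $v_*$ and $h_*$ be the bounded harmonic functions in $D_e\setminus\overline{D_i^*}$ that satisfy, away from the origin,
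\[
v_*=u_0-u_0(0),\quad h_*=0\quad\text{on }\p D_e,\qquad\qquad v_*=0,\quad h_*=1\quad\text{on }\p D_i^* .
\]
Define
\[
\cF[H]=\lim_{r\to0}\int_{\p D_i^*\setminus\Gamma_r}\p_\nu v_*\,dS,\qquad
\mathcal C=-\int_{\p D_i^*}\p_\nu h_*\,dS .
\]
Since $|\nabla h_*|\le C|x|^{-2}$, we have $0<\mathcal C<\infty$ for $d\ge4$.

\begin{prop}\label{prop:coef}
The limit $\cF[H]$ exists. As $\sqrt\ep+\mu\to0$ in any manner,
\begin{align*}
&a\to\cF[H],\quad b\to-\p_1u_0(0)&&(d=2),\\
&V|\ln\eta|\to\frac{\sqrt{\det Q}}{2\pi}\,\cF[H]&&(d=3),\\
&V\to\cF[H]/\mathcal C&&(d\ge4).
\end{align*}
For every pair of shapes there is a harmonic polynomial $H$ with $\cF[H]>0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:loc}(c), along a subsequence $u$ converges smoothly in each region, away from the origin. Since $k_1,k_2\to\infty$, the limits in $\Om_1$ and $\Om_2$ satisfy homogeneous Neumann conditions. They are bounded near the origin, so the singularity there is removable. The limit is thus $u_0$ in $\Om_2$, a constant $u_0(0)+V_*$ in the core, and $u_0(0)+v_*+V_*h_*$ in the shell.

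Pass to the limit in \eqref{approx3} or \eqref{approx2} at a fixed $y$, and then let $y\to0$. For $d\ge3$ this shows that $V\to V_*$, so $V_*=0$ if $d=3$. For $d=2$ we have $X_0\to0$ and $X_1\to y_1$, and we obtain $V_*=0$ and $b\to-\p_1u_0(0)$.

Next pass to the limit in \eqref{flux}. The right side tends to $\int_{\p D_i^*\setminus\Gamma_r}\p_\nu(v_*+V_*h_*)$. By \eqref{X1}, \eqref{log} and \eqref{W0est}, the left side equals
\[
a+o(1)+O(r),\qquad \frac{2\pi V|\ln\eta|}{\sqrt{\det Q}}+o(1)+O(r^s),\qquad O(r^{d-3})
\]
in the three cases. Letting $r\to0$ proves that $\cF[H]$ exists and identifies the limits, which do not depend on the subsequence.

For the last claim, Green's formula gives $(\frac12I+\mathcal K)u_0=H$ on $\p D_e$, where $\mathcal K$ is the double layer operator with $\mathcal K1=\frac12$. As $\p D_e$ is connected, $\frac12I+\mathcal K$ is invertible on $C^{2,1/2}(\p D_e)$, and traces of harmonic polynomials are dense in $C^\infty(\p D_e)$ by Runge's theorem. So the traces of the corresponding $u_0$ are dense in $C^2(\p D_e)$. Take a function on $\p D_e$ with a unique, nondegenerate minimum at $0$. Approximate it in $C^2$ by such a trace whose tangential gradient vanishes at $0$; these finitely many linear constraints preserve density. Then $u_0-u_0(0)$ is nonnegative and not identically zero on $\p D_e$. Hence $v_*>0$, and $\cF[H]>0$ by Hopf's lemma.
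\end{proof}

\begin{remark}
For disks of radii $r_i<r_e$ we have $r_*^2=2r_ir_e/(r_e-r_i)$. If $H$ is linear, then $\cF[H]=2\pi r_*^2\,\p_2H$ and $\p_1u_0(0)=2\,\p_1H$. To leading order, $\alpha$, $\beta$ and the two coefficients in \eqref{line} are then those of \cite{KL}, after a rotation of the axes.
\end{remark}

\section{A highly conducting shell}\label{sec:L}

In this section $\kappa\le1$, so that $\eta=\sqrt\ep+\kappa$ and $\mu\ge4$.

\subsection{Decay of the oscillation}

Let $d\ge3$. Following \cite{DLY2}, let $\Lambda$ be the first nonzero eigenvalue of
\[
-\nabla_\vartheta\cdot\big(Q(\vartheta)\nabla_\vartheta Y\big)=\Lambda\,Q(\vartheta)Y\qquad\text{on }\mathbb S^{d-2},
\]
and let $\gamma>0$ solve $\gamma(\gamma+d-1)=\Lambda$. Testing with the coordinate functions gives $\Lambda\le d-2$, so $0<\gamma<1$. For $d=2$ we set $\gamma=0$.

We apply the next result to $v=u-u^*$ in two cases. In the first, $u^*=0$, and we put $N=0$. In the second, $u^*$ is a fixed continuous function that vanishes in $D_e$ and is harmonic in $\Om_2$, and we put $N=\eta$. In this subsection $\omega$ refers to the oscillation of $v$, and $U_j$, $J_j$ are formed from $v$.

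\begin{prop}\label{prop:decay}
For $d\ge3$ and $\eta\le r\le R_1\le1$,
\[
\omega(r)\le Cr^\gamma\big(R_1^{-\gamma}\omega(R_1)+N\eta^{-\gamma}\big).
\]
\end{prop}

\begin{proof}
Let $K=\sup_{\eta\le r\le R_1}\omega(r)/r^\gamma$ and $R=c_1R_1$. A small $c_1$ and a large $M$ will be fixed at the end. We may assume that $M\eta\le R/8$, since otherwise the claim is trivial.

\emph{Step 1: an equation for the trace.} We first show that, in all three regions,
\begin{equation}\label{allder}
|\nabla^nv|\le C_n(\bo+N)\rho^{-n},\qquad |J_j|\le C\kappa(\bo+N)/\rho+CN .
\end{equation}
For $u^*=0$ this follows from Proposition \ref{prop:loc}(a). Otherwise, in the chart used in its proof, $\sigma\p_{z_d}v$ has a jump $g(z')$ at $z_d=0$. This jump and its derivatives are $O(k_2\rho)=O(Nh)$. Subtracting $g\,z_d(1-z_d/h)^2$ in the layer $0<z_d<h$ removes the jump. It creates a right side $F$ that is $O(N)$ together with its $z'$-derivatives. So Lemma \ref{lem:bern} applies, and the rest of that proof is unchanged.

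Let $\phi(x')=v(x',f_2(x'))$. Since $v$ is harmonic in the gap, \eqref{allder} gives
\[
J_2-J_1=\nabla'\cdot\int_{f_2}^{f_1}\nabla'v\,dx_d=\nabla\cdot(\delta\nabla\phi)+O\big(\rho(\bo+N)\big).
\]
We replace $\delta$ by $Q$ and use polar coordinates $x'=r\vartheta$. For $\eta\le r\le R$ we obtain
\begin{equation}\label{polar}
\mathcal D\phi+Q(\vartheta)^{-1}\nabla_\vartheta\cdot\big(Q(\vartheta)\nabla_\vartheta\phi\big)=O(\fe(r)),
\end{equation}
where $\mathcal D=r^2\p_r^2+d\,r\p_r$ and $\fe(r)=K(\eta r^{\gamma-1}+r^{\gamma+1})+N$.

\emph{Step 2: the estimate in the gap.} Put
\[
A=KR+\omega(R_1)R^{-\gamma}+N\eta^{-\gamma},\qquad \fb(r)=Ar^\gamma+K\eta r^{\gamma-1},
\]
so that $\fe\le C\fb$ on $[\eta,R]$. Let $\bar\phi(r)$ be the mean of $\phi(r\,\cdot)$ with weight $Q(\vartheta)$, and let $n(r)$ be the weighted $L^2$ norm of $\phi(r\,\cdot)-\bar\phi(r)$. Then $(r^d\bar\phi')'=O(r^{d-2}\fe)$ and $\eta|\bar\phi'(\eta)|\le C\fe(\eta)$. Integration gives $r|\bar\phi'|\le C\fe$. Where $n>0$, we also have $(\mathcal D-\Lambda)n\ge-C\fe$. The operator $\mathcal D-\Lambda$ annihilates $r^\gamma$, and it multiplies $1$ and $r^{\gamma-1}$ by negative constants and $r^{\gamma+1}$ by a positive one. Comparison on $[\eta,R]$ gives
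\[
n(r)\le C\big(K\eta r^{\gamma-1}+N+K(Rr^\gamma-r^{\gamma+1})+\omega(R_1)(r/R)^\gamma\big)\le C\fb(r).
\]
By interior estimates for \eqref{polar} on annuli, $|\phi-\bar\phi(r)|\le C\fb(r)$ for $2\eta\le r\le R/2$.

Fix $r_1\in[M\eta,R/8]$ and integrate $\bar\phi'$ from $r_1$. We find
\begin{equation}\label{gapest}
|v(x)-\bar\phi(r_1)|\le C\big(\fb(|x'|)+\fb(r_1)\big)\qquad\text{in the closed gap, for }|x'|\le R/2 .
\end{equation}
Here we used that $v$ varies by $O(\rho(\bo+N))$ across the gap. For $|x'|\le2\eta$ we used that the oscillation of $v$ there is at most $CK\eta^\gamma\le C\fb(|x'|)$.

\emph{Step 3: the estimate in $\Om_1$ and $\Om_2$.} As in \eqref{lap}, $|\Delta U_j|\le C(\bo+N)/\rho\le C\fb(|y|)/|y|^2$ in $B_{R/2}^+$. On $|y|=R/2$ we have $|U_j-\bar\phi(r_1)|\le\omega(R_1)\le AR^\gamma$. For $p=\gamma$ and $p=\gamma-1$, the number $p(p+d-2)$ is less than $d-1$, the first Dirichlet eigenvalue of the hemisphere. So there is a homogeneous function $\Psi\approx|y|^p$ with $\Delta\Psi=-|y|^{p-2}$ in the half-space. These two barriers and \eqref{gapest} give $|U_j-\bar\phi(r_1)|\le C(\fb(|y|)+\fb(r_1))$.

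Hence $|v-\bar\phi(r_1)|\le C(Ar_1^\gamma+KM^{\gamma-1}\eta^\gamma)$ for $M\eta\le|x|\le r_1$. In $B_{M\eta}$ the function $u=v+u^*$ obeys the maximum principle, and $|u^*|\le CMN$. Therefore
\[
\omega(r_1)\le C\big(Ar_1^\gamma+KM^{\gamma-1}\eta^\gamma+MN\big),\qquad M\eta\le r_1\le R/8 .
\]
Since $\omega$ is nondecreasing, this implies $K\le CMA+CM^{\gamma-1}K$. Choose $M$ so large that $CM^{\gamma-1}\le1/4$, and then $c_1$ so small that $CMR\le1/4$. The terms containing $K$ are absorbed.
\end{proof}

\subsection{Boundedness of the field}

\begin{prop}\label{prop:nob}
For the core-shell problem with $\kappa\le1$, we have $|\nabla(u-H)|\le C$ in $\RR^d$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:inner}, we may assume that $\eta$ is small, and it suffices to show that $\osc_{B_r}u\le Cr$ for $\eta\le r\le R_0$.

Let $d=2$. As in \cite{AKL,KL}, the conjugate function defined by $\nabla\tilde u=\sigma\nabla^\perp u$ solves \eqref{main} with conductivity $1/\sigma$ and with a harmonic conjugate of $H$. This exchanges $\mu$ and $\kappa$. By Theorem \ref{thm:2d}, $\nabla u$ is locally bounded in $\overline{\Om_2}$, and $|\nabla u|\le C/(k_e\ell)\le C\eta/\ell$ in $\Om_0$. Thus the $C^{1/2}$ seminorm of $u$ on $\p D_i$, and hence in $D_i$, is at most $C\eta^{1/2}$. So $\osc_{B_r}u\le C(r+\eta^{1/2}r^{1/2})\le Cr$.

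Let $d\ge3$. Take for $u^*$ the potential of the perfect conductor $D_e$, with $u^*-H=O(|x|^{1-d})$. After subtracting a constant from $H$, we have $u^*=0$ in $D_e$. We claim that $S=\sup_{\RR^d}|v|$ satisfies $S\le C\eta^{1-\gamma}$.

If not, $\eta^{1-\gamma}/S\to0$ along a sequence, and $\eta\to0$ because $S\le C$. By Proposition \ref{prop:loc}(c), away from the origin the Neumann data of $v/S$ in the shell are $O(\kappa/S)$ in every $C^n$ norm. So a subsequence of $v/S$ converges smoothly away from the origin, first in the shell and then, through the Dirichlet data, in $\Om_1$ and $\Om_2$. In the touching shell the limit is a bounded solution of the homogeneous Neumann problem. It is constant, as one sees by using a cutoff at scale $r$, whose energy is $O(r^{d-1})$. In $\Om_2$ the limit has this constant boundary value and is $O(|x|^{1-d})$, so the constant is $0$. The limit therefore vanishes in all three regions. By Proposition \ref{prop:decay}, $\osc_{B_r}(v/S)\le Cr^\gamma$ for $r\ge\eta$. Hence $\sup|v/S|\to0$, a contradiction.

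Proposition \ref{prop:decay} now gives $\osc_{B_r}v\le Cr^\gamma\eta^{1-\gamma}\le Cr$ for $r\ge\eta$. Since $u^*$ is locally Lipschitz, the proof is complete.
\end{proof}

\section{Optimal bounds}\label{sec:opt}

\subsection{The core-shell structure}

\begin{theorem}\label{thm:opt}
Let $d\ge2$, and let $\Theta_d$ be given by \eqref{Theta}. For all $k_i,k_e\in(0,\infty)$ and $0<\ep\le\ep_0$,
\[
\|\nabla(u-H)\|_{L^\infty(\RR^d)}\le C\,\Theta_d\Big(\min\Big\{\sqrt\ep+k_e+\frac{k_e}{k_i},\ \frac12\Big\}\Big).
\]
Suppose that $\cF[H]\ne0$, or that $d=2$ and $\p_1u_0(0)\neq0$. Then the reverse inequality holds, with a constant $c>0$, whenever $\sqrt\ep+k_e+k_e/k_i$ is sufficiently small. For every pair of shapes there is a harmonic polynomial with $\cF[H]\neq0$.
\end{theorem}

\begin{proof}
If $\eta$ is bounded below, we use Proposition \ref{prop:inner}. If $\kappa$ is small, we use Proposition \ref{prop:nob}. If $\sqrt\ep+\mu$ is small, the upper bound follows from Theorems \ref{thm:3d} and \ref{thm:2d}, from \eqref{grad} in $\Om_1\cup\Om_2$, and from Proposition \ref{prop:loc}(c).

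For the lower bound we evaluate at $|x'|=M\eta$, with $M$ large and fixed. If $d\ge3$, then $W_0\ge1/2$ there, so $|\nabla u|\ge c|V|\eta^{-2}-C\eta^{s-2}$. Let $d=2$. By \eqref{m}, the measure $dm$ has mass at least $1/2$ on an interval $[c\eta,C\eta]$, so $X_0/\delta_0\ge c/\eta$ by \eqref{poisson}. Also $|X_1|/\delta_0\ge c/\eta$ by \eqref{X1}. Since $X_0$ is even and $X_1$ is odd, $|\nabla u|\ge c(|a|+|b|)/\eta-C$ on one of the two sides. Proposition \ref{prop:coef} completes the proof.
\end{proof}

\begin{remark}
For a tangential applied field, the lower bound in \cite{KL} assumes that $\beta$ is bounded; Theorem \ref{thm:opt} needs no such condition. In contrast with the planar case, for $d\ge3$ the blow-up is not confined to the shell. Take $k_i=1$, $k_e=\sqrt\ep$ and $\cF[H]\ne0$. At $|x'|=M\eta$, the normal derivatives in the core and in the exterior are comparable to $k_e|J_j|\approx\sqrt\ep\,\Theta_d(\sqrt\ep)$, which is unbounded.
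\end{remark}

\subsection{Two separated inclusions}

Now let $D_1^*$ and $D_2$ be disjoint bounded domains with connected smooth boundaries that meet only at the origin. Let $\Om_1=D_1^*+\ep e_d$ and $\Om_2=D_2$, and let $\Om_0$ be the complement of their closures. We assume the same description in $B_1$ as before, and we consider \eqref{main} with $\sigma=\chi(\Om_0)+k_1\chi(\Om_1)+k_2\chi(\Om_2)$.

\begin{theorem}\label{thm:sep}
For $d\ge2$, all $k_1,k_2\in(0,\infty)$ and $0<\ep\le\ep_0$,
\[
\|\nabla(u-H)\|_{L^\infty(\RR^d)}\le C
\begin{cases}
\Theta_d\big(\min\{\sqrt\ep+k_1^{-1}+k_2^{-1},\frac12\}\big)&\text{if }k_1^{-1}+k_2^{-1}\le1,\\[1mm]
(\sqrt\ep+k_1+k_2)^{\gamma-1}&\text{if }k_1+k_2\le1,\\[1mm]
1&\text{otherwise}.
\end{cases}
\]
In the first case the formulas of Theorems \ref{thm:3d} and \ref{thm:2d} hold in the gap for small $\eta$. For every pair of shapes, each of the first two bounds is attained, for all sufficiently small $\eta$, by a fixed harmonic polynomial $H$.
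\end{theorem}

\begin{proof}
Section \ref{sec:fold}, Theorems \ref{thm:3d} and \ref{thm:2d}, and Proposition \ref{prop:decay} with $u^*=0$ use only Lemma \ref{lem:bdd}, the local geometry and \eqref{flux}. They apply unchanged and, with \eqref{grad}, give the formulas and the upper bounds. It remains to prove optimality.

\emph{Conducting inclusions.} Let $v_*$ and $h_*$ be harmonic outside the touching inclusions, bounded near the origin and constant on each boundary, with $v_*-H$ and $h_*$ of order $O(|x|^{1-d})$. We require the value on $\p D_1^*$ minus the value on $\p D_2$ to be $0$ for $v_*$ and $1$ for $h_*$. As $\sqrt\ep+\mu\to0$, the subsequential limits of $u$ have the form $v_*+V_*h_*$. The proof of Proposition \ref{prop:coef} gives the same limits for $a$ and $V$, with $\cF[H]$ and $\mathcal C$ defined by the fluxes through $\p D_1^*$. By Green's formula, for a large ball $B$,
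\[
\cF[H]=\pm\int_{\p B}\big(H\p_\nu h_*-h_*\p_\nu H\big)\,dS .
\]
The contribution of the cross-section $|x'|=r$ of the gap tends to zero, because $v_*$ is continuous at the origin. If $\cF$ vanished on all harmonic polynomials, then $h_*$ would vanish near infinity and hence identically, which is false. We conclude as in Theorem \ref{thm:opt}. For $d=2$ the insulating case follows by conjugation.

\emph{Insulating inclusions, $d\ge3$.} Let $Y$ be an eigenfunction for $\Lambda$ with $\int QY^2\,d\vartheta=1$, and put
\[
\fa(r)=r^{-\gamma}\int_{\mathbb S^{d-2}}Q(\vartheta)Y(\vartheta)\phi(r\vartheta)\,d\vartheta .
\]
By \eqref{polar}, $(r^{d+2\gamma}\fa')'=O(r^{d+\gamma-2}\fe)$, and $|\fa'(\eta)|\le CK/\eta$. With Proposition \ref{prop:decay} this gives
\begin{equation}\label{mode}
|\fa'(r)|\le CR_1^{-\gamma}\omega(R_1)\,(\eta r^{-2}+1),\qquad \eta\le r\le cR_1 .
\end{equation}
Consider the limit problem $\ep=k_1=k_2=0$. Let $\psi$ be a bounded harmonic function in the cusp $\cN_R$, the part of the gap with $|x'|<R$, with zero normal derivative on both interfaces. Extend it to bounded harmonic functions in the two inclusions. Lemma \ref{lem:bern} allows $k_j=0$, so Proposition \ref{prop:decay} and \eqref{mode} hold for $\psi$ with any $\eta>0$. Thus $\mathcal A[\psi]=\lim_{r\to0}\fa(r)$ exists, and
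\begin{equation}\label{Alim}
|\mathcal A[\psi]-\fa(r)|\le CrR^{-\gamma}\sup_{\cN_R}|\psi|\qquad(r\le cR).
\end{equation}

We first find $\psi$ with $\mathcal A[\psi]\neq0$. The function $\hat\psi=|x'|^\gamma Y$ solves $\nabla\cdot(Q\nabla\hat\psi)=0$. Let $\psi$ minimize the Dirichlet energy in $\cN_R$ with $\psi=\hat\psi$ on $|x'|=R$; then $|\psi|\le CR^\gamma$. Let $\psi_1=\psi-\hat\psi$, and let $\bar\psi_1$ be its vertical average. We have $\delta=Q(1+O(R))$ and
\[
\int\nabla'\psi_1\,dx_d=\delta\nabla\bar\psi_1+O\Big(|x'|\int|\p_d\psi_1|\,dx_d\Big).
\]
In the norm of $L^2(\cN_R)$, it follows that
\[
\|\nabla\psi_1\|^2=-\int\nabla\hat\psi\cdot\nabla\psi_1\le CR\,\|\nabla\hat\psi\|\,\|\nabla\psi_1\| .
\]
By the Poincar\'e inequality, $\bar\psi_1$ is $O(R^{1+\gamma})$ in mean square on $cR/2<|x'|<cR$. By \eqref{allder}, $\psi$ varies by $O(R^{1+\gamma})$ across the gap there. Hence $\fa(r)=1+O(R)$ for some $r$ in this range, and \eqref{Alim} gives $\mathcal A[\psi]=1+O(R)$. We fix $R$ so that this is nonzero.

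Next we use a Runge argument; a related use of reciprocity and unique continuation appears in \cite{LZh}. Let $u_*[H]$ be the potential outside the touching insulators, and let $T=\cN_{R/2}\setminus\cN_{R/4}$. Suppose that $F\in L^2(T)$ is orthogonal to $u_*[H]$ for every harmonic polynomial $H$; in particular, $\int F=0$. Let $G$ be the decaying finite energy solution of $-\Delta G=F$ outside the insulators, with the Neumann condition. By Green's formula, every coefficient in the expansion of $G$ at infinity vanishes. By unique continuation, $G=0$ outside $\cN_{R/2}$. Hence $\int F\psi=\int\nabla G\cdot\nabla\psi=0$. So $\psi$ is a limit in $L^2(T)$ of functions $u_*[H]$. By local estimates and the maximum principle, the convergence is uniform in $\cN_{R/3}$. In view of \eqref{Alim}, $\mathcal A[u_*[H]]\ne0$ for some $H$.

For this $H$, Proposition \ref{prop:loc}(c) shows that $u\to u_*[H]$ in $\Om_0$ away from the origin as $\eta\to0$. So $|\fa(r_1)|\ge\frac34|\mathcal A[u_*[H]]|$ for a small fixed $r_1$ and all small $\eta$. By \eqref{mode}, $|\fa(M\eta)|\ge c$ for a large fixed $M$. Since $Y$ has weighted mean zero, the oscillation of $\phi$ on $|x'|=M\eta$ is at least $c\eta^\gamma$. Hence $\sup|\nabla u|\ge c\eta^{\gamma-1}$ in the gap.
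\end{proof}

\section{Conclusion}

For smooth shapes with nondegenerate contact, finite conductivities regularize the field by replacing $\sqrt\ep$ with $\sqrt\ep+\lambda$. This gives the optimal bound in every dimension, for a core-shell inclusion and for two separated inclusions. In the plane, the singular term is generated by line charges of the same form as for the osculating disks.

Some questions remain. For general shapes we identified the coefficients $a$, $b$ and $V$ only in the limit, and we did not seek the minimal smoothness of the boundaries. For $d\ge3$ the remainder in \eqref{asym3} is of lower order but is not shown to be bounded, and for two poorly conducting inclusions we obtained the rate without an asymptotic formula. Our proofs rely on the maximum principle, so the corresponding problem in elasticity will need other tools.

\end{document}
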